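# Stable and unstable Shapiro steps in wide atomic Josephson junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two two-dimensional superfluids coupled through a moving tunnel barrier, keeping all transverse sound modes. In the long-wavelength theory, the circuit model gives the planar solutions but does not decide which of them are stable. We prove that planar flow in a wide junction is unstable between the Shapiro steps and near both edges of every step, for any frequency, amplitude and waveform. Inside the steps, we give explicit conditions under which locking at $\langle\Delta\mu\rangle=khf$ is nonlinearly stable at every junction width. One of these conditions is sharp at high frequency, where it replaces the Bessel law for the step widths by a new closed formula. A pulsed barrier motion gives stable steps whose width approaches the upper bound $2I_c$.

---

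A Josephson junction driven at frequency $f$ can lock its phase to the drive, which produces quantized voltage plateaus [1]. The same locking occurs in superfluid $^3$He [2]. It is usually described by a circuit equation for a single phase.

In ultracold gases, a current is imposed by moving a barrier [3]. Singh, Polo, Mathey and Amico proposed adding a periodic modulation to this motion [4]. Their classical-field simulations in two dimensions showed plateaus at $\langle\Delta\mu\rangle=khf$. The vortex number grew rapidly between plateaus, and its growth was suppressed on them. The steps have since been observed in Fermi and Bose gases [5,6] and simulated in three dimensions and in rings [7,8]. Their widths are compared with a lumped circuit or with the Bessel law $2I_c|J_k|$ [4–6]. A lumped circuit, however, has no transverse modes, so it cannot test whether locking survives in an extended junction.

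Several earlier ideas bear on this question. Sound radiation is known to give the junction an Ohmic conductance [9]. Nonlocal phase equations describe thin superconducting films and dislocations [10]. Running or oscillating phases can parametrically excite spatial modes in coupled condensates and in superconducting arrays and stacks, also under irradiation [11,12]. We know of no stability theory for Shapiro steps of a junction that radiates into two-dimensional reservoirs.

Here we develop that theory analytically. The stability and instability statements are proved for the acoustic model defined below. The proofs are in the Supplemental Material.

***System and method.***— Two superfluids of density $n$, sound speed $c$ and width $L_y$ are separated by a high, thin barrier at position $X(t)$. The reservoirs are semi-infinite, which describes a box until the first sound echo returns. Let $\phi(y,t)$ be the phase difference across the barrier, so that $\Delta\mu=\mu_R-\mu_L=\hbar\,\partial_t\phi$. Eliminating the reservoirs gives (Sec. I)

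$$
\mathcal D\phi+\gamma\sin\phi=F(t),\qquad F=\frac{2mc}{\hbar}\dot X=\Omega+\dot p(t). \tag{1}
$$

Here $p$ is smooth with period $T=1/f=2\pi/\omega$. On a transverse mode $\cos qy$, the causal operator $\mathcal D$ has Laplace symbol

$$
D(s)=\sqrt{s^2+Q^2},\qquad Q=cq .
$$

The allowed values of $Q$ are the multiples of $\pi c/L_y$, or all $Q\ge0$ at infinite width.

In terms of the conductance $G=nL_y/2mc$, we have $\Omega=I_{\rm ext}/\hbar G$ and $\gamma=I_c/\hbar G$. The protocol $X=vt+x_1\sin\omega t$ of Ref. [4] corresponds to $p=A\sin\omega t$ with $A=\sqrt2\,x_1/\xi$, where $\xi=\hbar/\sqrt2mc$ is the healing length.

A planar solution $\phi_0(t)$ obeys the overdamped circuit equation

$$
\dot\phi_0+\gamma\sin\phi_0=F(t). \tag{2}
$$

It is *locked* if $\phi_0(t+T)=\phi_0(t)+2\pi k$ for an integer $k$. Step $k$ is the closed interval of $\Omega$ on which such a solution exists.

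We add a disturbance $S(y,t)$, vanishing for $t<0$, to $F$ and write $\phi=\phi_0+\eta$. To linear order,

$$
\mathcal D\eta+a(t)\eta=S,\qquad a(t)=\gamma\cos\phi_0(t). \tag{3}
$$

We call the planar state *unstable* if an allowed mode of Eq. (3) grows exponentially. We call it *stable* if, in the full nonlinear equation, every $S$ that is small in the space-time Sobolev norm $H^2$ gives $\|\eta\|_{H^2}\le C\|S\|_{H^2}$.

In a stable state, $\eta$ stays uniformly small and tends to zero. No $2\pi$ kink (Josephson vortex) forms along the barrier, and the cycle-averaged $\Delta\mu$ tends to $khf$ uniformly in $y$.

For a locked state, write $a(t)=\sum_\ell a_\ell e^{i\ell\omega t}$. The circuit model predicts stability whenever $a_0>0$.

***Instability of the resistive regime.***— Define

$$
W(t)=\int_0^t(a-a_0)\,du,\qquad R=\langle e^{W}\rangle\langle e^{-W}\rangle ,
$$

where brackets denote time averages. By the Cauchy–Schwarz inequality, $R>1$ unless $a$ is constant.

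**Result 1.** *For any $\gamma/\omega$ and any waveform $p$:*

*(a) If $\Omega$ lies outside all steps, every planar solution is unstable at infinite width. The growing modes form a set of positive measure in $Q$.*

*(b) A locked state is unstable in every sufficiently wide junction if*

$$
0\le a_0T<\tfrac14\,(1-R^{-1/2})\ln R . \tag{4}
$$

*For nonconstant $F$, this holds in a neighborhood of both edges of every step.*

Thus no driven step of a wide junction is stable over its full circuit width.

Result 1 also covers the undriven junction. For $|I_{\rm ext}|>I_c$, the running solution has periodic, nonconstant $a=-\ddot\phi_0/\dot\phi_0$ with $a_0=0$, so Eq. (4) applies with its own period. For $|I_{\rm ext}|<I_c$, the static solution is stable by Result 2 below. The instability therefore begins exactly at $I_c$, which is where Ref. [4] found the onset of vortex growth.

The proof uses causality. We continue Eq. (3) to imaginary $Q=i\kappa$, where its memory kernel is positive, and show that the response grows faster than $e^{\kappa t}$. Since signals travel no faster than $c$, this forces growth at real $Q$. The last step adapts the bound $\mathrm{Im}\,\omega\le|\mathrm{Im}\,k|$ of relativistic hydrodynamics [13] to a time-dependent background.

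***Driven response and stable steps.***— For $\omega>2\gamma$, set $\epsilon=2\gamma^2/(\omega-2\gamma)$.

**Result 2.** *A locked state with $a_0>0$ is stable at every width, including infinite width, if any one of the following holds:*

$$
\min_t a(t)>0, \tag{5}
$$

$$
\big\langle(a-a_0)^2\big\rangle\Big(\frac{2}{a_0^2}+\frac{\pi^2}{\omega^2}\Big)<1, \tag{6}
$$

$$
\omega>2\gamma\quad\text{and}\quad a_0-\max_{\ell\ge1}|a_\ell|>\epsilon . \tag{7}
$$

*With no further condition, it is stable in every sufficiently narrow junction.*

The last statement identifies where the circuit model is reliable. Condition (7) has a converse.

**Result 3.** *Let $\omega>2\gamma$, and suppose that $\delta=|a_\ell|-|a_0|-2\epsilon>0$ for some $\ell\ge1$. Then every mode with $|Q^2-\ell^2\omega^2/4|<\delta^2$ is unstable. Such a mode is allowed whenever $L_y>\pi c\ell\omega/2\delta^2$.*

These modes are phonon pairs of frequency $\ell\omega/2$ that travel along the barrier. They carry almost no energy away from it, so the radiation damping of the planar mode does not act on them.

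Since $\epsilon/\gamma\to0$ at high frequency, the stability condition there is $a_0>\max_{\ell\ge1}|a_\ell|$, for any waveform. For the sinusoidal protocol it can be solved in closed form. With all Bessel functions evaluated at $A$, define

$$
P_\ell^\pm=\tfrac12\,(J_{k-\ell}\pm J_{k+\ell}).
$$

**Result 4.** *Fix $A>0$ and $k\ge0$, take infinite width, and let $\gamma/\omega\to0$. If $|J_k|>\max_{\ell\ge1}|P^+_\ell|$, the stable part of step $k$ has limiting width*

$$
\Delta I_k=2I_c|J_k|\,\min_{\ell\ge1}\left[1+\frac{(P_\ell^-)^2}{J_k^2-(P_\ell^+)^2}\right]^{-1/2}. \tag{8}
$$

*If $|J_k|<\max_{\ell\ge1}|P^+_\ell|$, the whole step is unstable. In particular:*

*(a) Step $k\ge1$ is unstable throughout for $x_1<k\xi/\sqrt2$.*

*(b) Every step has positive stable width at the first maximum of $J_k$.*

*(c) Every step is unstable throughout at sufficiently large $A$.*

The correction to the Bessel law is of order one, however weak the tunneling. At $A=2$, the Bessel law gives widths $0.45I_c$ and $1.15I_c$ for steps 0 and 1. The stable widths are $0$ and $0.96I_c$.

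The threshold in (a) has a simple meaning. At the center of the step it reads $\omega x_1=v$, so the barrier must reverse direction during each cycle.

A different waveform removes these losses. Short pulses are known to widen the steps of a lumped junction [14]. We show that they also make the steps transversely stable.

**Result 5.** *No step is wider than $2I_c$. For every $k$, every $\gamma/\omega$ and every $\beta<1$, there is a smooth waveform for which step $k$ is stable at every width on the whole interval $|I_{\rm ext}-khfG|\le\beta I_c$.*

In this protocol the barrier advances by $\sqrt2\pi k\xi$ in one short pulse per cycle. Between pulses it moves at a subcritical speed.

***Conclusions and outlook.***— Within the acoustic model, stable planar flow at finite $\Delta\mu$ occurs in a wide junction only in the interior of Shapiro steps. This gives an analytical counterpart to the alternation of vortex growth and suppression found in Ref. [4]. The threshold amplitude and Eq. (8) could be tested by imaging the relative phase along the barrier.

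The results have three limits.

- Equation (1) is a leading-order description at low Mach number and zero temperature. We do not bound its error relative to the Gross–Pitaevskii equation.
- The instabilities are linear. We do not prove that they end in vortices, and a nonplanar state may still carry a plateau.
- The sharp boundary is known only at high frequency. The simulations of Ref. [4] have $\gamma>\omega$ and a critical velocity near $0.3c$, so the comparison with them is qualitative.

---

# Supplemental Material

## I. Junction equation

We take $\hbar\omega/mc^2\to0$ with $\gamma/\omega$ and $F/\omega$ fixed. The Mach number $\dot X/c=\hbar F/2mc^2$ then vanishes. To leading order, the reservoir phases obey $\partial_t^2\theta=c^2\nabla^2\theta$, and the barrier conditions can be imposed at $x=0$.

The flow through the barrier, in its rest frame, is the Josephson current. On both faces,

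$$
\frac{\hbar}{m}\partial_x\theta-\dot X=-v_c\sin\phi,\qquad \phi=\theta_L-\theta_R,\qquad v_c=\frac{I_c}{nL_y}.
$$

Outgoing waves have Laplace transforms $\theta_R\propto e^{-xD/c}$ and $\theta_L\propto e^{xD/c}$. Hence $\mathcal D\theta_L=c\,\partial_x\theta_L$ and $\mathcal D\theta_R=-c\,\partial_x\theta_R$ at the barrier. Subtracting gives Eq. (1), with $\gamma=2mcv_c/\hbar$ and $I_{\rm ext}=nL_yv$.

The function $1/D$ is the Laplace transform of $J_0(Qt)$. The response of one mode to $S=\delta(t)$ therefore solves

$$
\eta(t,Q)=J_0(Qt)-\int_0^tJ_0\big(Q(t-u)\big)\,a(u)\,\eta(u,Q)\,du . \tag{S1}
$$

This response is entire in $Q$. Since $|J_0(Qt)|\le e^{|\mathrm{Im}\,Q|t}$, Gronwall's inequality gives

$$
|\eta(t,Q)|\le e^{(\gamma+|\mathrm{Im}\,Q|)t}. \tag{S2}
$$

For real $Q$, define the growth rate $\Lambda(Q)=\limsup_{t\to\infty}t^{-1}\ln|\eta(t,Q)|$.

## II. Floquet method and nonlinear stability

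For periodic $a$, the Laplace transform of Eq. (3) couples the points $s_j=s+ij\omega$ through the matrix

$$
M_{jj'}(s,Q)=D_j\delta_{jj'}+a_{j-j'},\qquad D_j=D(s_j).
$$

We regard $M$ as an operator on square-summable sequences. Its Toeplitz part $\hat a$ is Hermitian, with $\|\hat a\|\le\gamma$. For $\mathrm{Re}\,s>0$,

$$
\mathrm{Re}\,D_j>0,\qquad |D_j|^2=|s_j-iQ|\,|s_j+iQ|\ge(\mathrm{Re}\,s)^2 . \tag{S3}
$$

The operator $\hat aD^{-1}$ is Hilbert–Schmidt. Thus $M$ is invertible unless it has a null vector, and this happens exactly at the zeros of the analytic function $\det_2(1+\hat aD^{-1})$. A null vector with $\mathrm{Re}\,s>0$ is a growing Floquet solution.

**Lemma 1.** *If $\|M^{-1}\|\le C$ for all $\mathrm{Re}\,s>0$ and all allowed $Q$, the state is stable.*

*Proof.* For $\mathrm{Re}\,s>\gamma$, the transforms satisfy $(\tilde\eta(s_j))_j=M^{-1}(\tilde S(s_j))_j$. The right side is analytic for $\mathrm{Re}\,s>0$. Integrate its squared norm over $0\le\mathrm{Im}\,s<\omega$. The Paley–Wiener theorem then gives $\|\eta\|_{L^2}\le C\|S\|_{L^2}$ for each mode, and hence in space-time.

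Let $\mathcal L=\mathcal D+a$. It commutes with $\partial_y$, and

$$
\mathcal L\dot\eta=\dot S-\dot a\eta,\qquad \mathcal L\ddot\eta=\ddot S-2\dot a\dot\eta-\ddot a\eta .
$$

So $\mathcal L^{-1}$ is bounded on the functions in $H^2$ that vanish for $t<0$. At finite width, functions are extended evenly and periodically in $y$.

The nonlinear equation is $\eta=\mathcal L^{-1}[S-N(\eta)]$, where

$$
N(\eta)=\gamma\sin\phi_0\,(\cos\eta-1)+\gamma\cos\phi_0\,(\sin\eta-\eta).
$$

In two variables $H^2$ is a Banach algebra, and smooth periodic functions of $t$ are bounded multipliers on it. On a small ball, therefore,

$$
\|N(\eta)-N(\eta')\|\le C'(\|\eta\|+\|\eta'\|)\,\|\eta-\eta'\| .
$$

The contraction principle gives a solution with $\|\eta\|_{H^2}\le C''\|S\|_{H^2}$ for small $S$. It is the only causal solution, by Gronwall's inequality for the nonlinear form of Eq. (S1). Finally, $H^2$ controls the supremum norm, and its elements vanish at infinity. ∎

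**Lemma 2.** *If $a$ is periodic and $\Lambda(Q)>0$, then all modes in an open interval around $Q$ are unstable.*

*Proof.* Suppose $M(s,Q)$ is invertible for all $\mathrm{Re}\,s>0$, and fix $\lambda>0$. The inverse is uniformly bounded on $\mathrm{Re}\,s\ge\lambda$. This follows from continuity, periodicity in $\mathrm{Im}\,s$, and Eq. (S3) at large $\mathrm{Re}\,s$.

Apply the $L^2$ argument of Lemma 1 to $\eta-J_0(Qt)$, whose source is $-aJ_0(Qt)$. It gives $e^{-\lambda t}\eta\in L^2$, and Eq. (S1) then gives $\Lambda\le\lambda$. Since $\lambda$ is arbitrary, this contradicts $\Lambda>0$.

The determinant therefore has a zero with $\mathrm{Re}\,s>0$. By Hurwitz's theorem, the zero persists under small changes of $Q$. ∎

## III. Instability at arbitrary frequency

### A. Growth at imaginary wavenumber

**Lemma 3.** *Let $a=a_0+\dot W$ with $a_0\ge0$ and $W$ bounded. Suppose that on every interval of length $\tau$ the averages of $e^{W}$ and $e^{-W}$ are at least $B_+$ and $B_-$. Suppose also that $R_\tau=B_+B_->1$ and*

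$$
a_0\tau<\tfrac14(1-R_\tau^{-1/2})\ln R_\tau .
$$

*Then $\Lambda(Q)>0$ on a set of positive measure.*

*Proof.* Put $Q=i\kappa$ with $\kappa>0$. Equation (S1) is then equivalent to

$$
\dot\eta+a\eta=\int_0^tK(t-u)\,\eta(u)\,du,\qquad\eta(0)=1,
$$

where

$$
K(t)=\frac{\kappa^2}{\pi}\int_{-1}^1\sqrt{1-r^2}\,e^{\kappa tr}\,dr,\qquad \tilde K(s)=s-\sqrt{s^2-\kappa^2}.
$$

The kernel $K$ is positive and increasing. For $s\ge\kappa$, the function $K(t)e^{-st}$ is decreasing.

Set $\chi=e^{a_0t+W}\eta$, with $W(0)=0$. It obeys

$$
\dot\chi(t)=e^{W(t)}\int_0^tK(t-u)\,e^{a_0(t-u)}e^{-W(u)}\chi(u)\,du ,
$$

so it is positive and nondecreasing.

Let $\chi_j=\chi(j\tau)$ and $K_j=K(j\tau)e^{a_0j\tau}$. Integrate over $j\tau\le t\le(j+1)\tau$, keeping only $u\le j\tau$. Monotonicity gives

$$
\chi_{j+1}-\chi_j\ge R_\tau\tau^2\sum_{i=0}^{j-1}K_{j-1-i}\,\chi_i .
$$

Take $s>\kappa$ and $z=e^{-(s+a_0)\tau}$, and suppose that $\sum_j\chi_jz^j$ converges. Multiplying by $z^{j+1}$ and summing gives

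$$
1-z>R_\tau\tau^2z^2\sum_jK_jz^j\ge R_\tau\tau z^2\tilde K(s).
$$

The last step uses the decrease of $K(t)e^{-st}$. Since $1-z<(s+a_0)\tau$, convergence requires

$$
s+a_0>R_\tau\,e^{-2(s+a_0)\tau}\,\tilde K(s). \tag{S4}
$$

Now choose $\kappa=(\ln R_\tau)/4\tau-a_0$, which is positive by hypothesis. At $s=\kappa$, the right side of Eq. (S4) equals $R_\tau^{1/2}\kappa$. The hypothesis says precisely that this exceeds $\kappa+a_0$.

By continuity, Eq. (S4) fails for some $s>\kappa$, and the series diverges there. Since $W$ is bounded,

$$
\limsup_{t\to\infty}t^{-1}\ln\eta(t,i\kappa)\ge s>\kappa . \tag{S5}
$$

By Eq. (S2), the function $e^{iQt}\eta(t,Q)$ is bounded and analytic in the upper half of the $Q$ plane. The Poisson inequality for its logarithm reads

$$
\ln\eta(t,i\kappa)-\kappa t\le\frac1\pi\int_{-\infty}^\infty\frac{\kappa}{Q^2+\kappa^2}\,\ln|\eta(t,Q)|\,dQ .
$$

Divide by $t$. On the real axis $t^{-1}\ln|\eta|\le\gamma$, so the reverse Fatou lemma applies. With Eq. (S5), it gives

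$$
0<s-\kappa\le\frac1\pi\int_{-\infty}^\infty\frac{\kappa\,\Lambda(Q)}{Q^2+\kappa^2}\,dQ .
$$

Hence $\Lambda>0$ on a set of positive measure. ∎

### B. Proof of Result 1

*(a)* We use the standard linearization of Eq. (2) [15]. Consider

$$
\dot{\mathbf b}=\frac12\begin{pmatrix}-\gamma&F\\-F&\gamma\end{pmatrix}\mathbf b,\qquad \mathbf b=\rho\begin{pmatrix}\sin(\phi_0/2)\\ \cos(\phi_0/2)\end{pmatrix}.
$$

The angle obeys Eq. (2), and the radius obeys $\frac{d}{dt}\ln\rho^2=a$.

A real eigenvector of the monodromy matrix would give a locked solution. Outside the steps there is none. The monodromy has unit determinant, so it is conjugate to a rotation. By Floquet's theorem, $\rho$ is then quasiperiodic and bounded away from zero.

It follows that $a$ has mean $a_0=0$ and that $e^{\pm W}=\rho^{\pm2}$ are quasiperiodic, with $\rho(0)=1$. The function $W$ is not constant, since otherwise $\phi_0$ would be constant and hence locked. Thus $R>1$.

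Window averages of a quasiperiodic function converge uniformly to its mean. So $R_\tau>1$ for large $\tau$, and Lemma 3 applies.

*(b)* Apply Lemma 3 with $\tau=T$ and $R_\tau=R$, and then Lemma 2. The resulting open interval contains a multiple of $\pi c/L_y$ for all large $L_y$.

It remains to treat the edges. The derivative of the period map at a locked solution is $e^{-a_0T}$. If $a_0\ne0$, the implicit function theorem continues that solution to all nearby $\Omega$. Therefore $a_0=0$ at an edge.

For nonconstant $F$ we have $a\not\equiv0$, so $R>1$ at the edge. Any sequence of locked solutions approaching the edge has a subsequence that converges, modulo $2\pi$, to a locked solution there. Equation (4) follows by continuity for all locked states with $a_0\ge0$ near the edge. Those with $a_0<0$ are already unstable at $Q=0$. ∎

## IV. Stability criteria

### A. Resonant harmonics

Call $j$ *resonant* if $|\mathrm{Im}\,s_j-Q|<\omega/2$ or $|\mathrm{Im}\,s_j+Q|<\omega/2$. At most two indices are resonant. By Eq. (S3), all others satisfy $|D_j|\ge\omega/2$.

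Suppose that $|D_j|\ge d>\gamma$ on the nonresonant indices. That block of $M$ then has an inverse of norm at most $1/(d-\gamma)$. Eliminating it leaves the Schur complement

$$
\Sigma=(D+\hat a)_{\rm res}+E,\qquad \|E\|\le\frac{\gamma^2}{d-\gamma}. \tag{S6}
$$

A uniform bound on $\Sigma^{-1}$ gives a uniform bound on $M^{-1}$, because the off-diagonal blocks have norm at most $\gamma$.

If the two resonant indices differ by $\ell$, the Hermitian part of $\Sigma$ is at least

$$
a_0-|a_\ell|-\frac{\gamma^2}{d-\gamma}. \tag{S7}
$$

With only one resonant index, the term $|a_\ell|$ is absent.

### B. Proof of Result 2

In each case we bound $M^{-1}$ uniformly and apply Lemma 1.

*Condition (5).* The Hermitian part of $M$ is at least $\min a$, so $\|M^{-1}\|\le1/\min a$.

*Condition (6).* We have $|D_j+a_0|\ge\max(a_0,|D_j|)$. The resonant indices contribute at most $2/a_0^2$ to $\sum_j|D_j+a_0|^{-2}$. For the others, the Cauchy–Schwarz inequality gives

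$$
\sum_{j\ \rm nonres}\frac{1}{|s_j-iQ|\,|s_j+iQ|}\le2\sum_{j\ge0}\frac{1}{(j+\frac12)^2\omega^2}=\frac{\pi^2}{\omega^2}.
$$

The squared Hilbert–Schmidt norm of $(\hat a-a_0)(D+a_0)^{-1}$ equals $\langle(a-a_0)^2\rangle\sum_j|D_j+a_0|^{-2}$. It is therefore bounded by the left side of Eq. (6), and the Neumann series for $M^{-1}$ converges uniformly.

*Condition (7).* Use Eq. (S7) with $d=\omega/2$, for which $\gamma^2/(d-\gamma)=\epsilon$.

*Narrow junctions.* At $Q=0$, direct integration gives $\|M^{-1}\|\le e^{\max W-\min W}/a_0$.

For $Q>0$, one of the two factors in Eq. (S3) is at least $Q$, so we may take $d=\sqrt{\omega Q/2}$. Two resonant indices differ by $\ell>2Q/\omega-1$. Since $a_\ell\to0$, expression (S7) exceeds $a_0/2$ for all $Q$ above some $Q_*$. The state is thus stable for $L_y<\pi c/Q_*$. ∎

### C. Proof of Result 3

Take $s=\lambda+i\ell\omega/2$ with $\lambda\ge0$. The hypothesis on $Q$ implies $|Q-\ell\omega/2|<\omega/2$, because $\delta<\gamma<\omega/2$. The resonant indices are therefore $0$ and $-\ell$.

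Since $a$ is real, $M$ commutes with the map $x_j\mapsto x^*_{-\ell-j}$. The second row of $\Sigma$ is thus the reversed complex conjugate of the first, and

$$
\det\Sigma=|D_0+a_0+E_1|^2-|a_\ell+E_2|^2,\qquad |E_{1,2}|\le\epsilon .
$$

This function of $\lambda$ is real and continuous. At $\lambda=0$ it is negative, because $|D_0|=|Q^2-\ell^2\omega^2/4|^{1/2}<\delta$. For large $\lambda$ it is positive, because $|D_0|\ge\lambda$. It therefore vanishes at some $\lambda>0$, which gives a growing Floquet solution.

The unstable interval of $Q$ has length at least $2\delta^2/\ell\omega$. It contains an allowed mode whenever this exceeds $\pi c/L_y$. ∎

## V. Sinusoidal drive

### A. Step widths

Write $\Omega=k\omega+\gamma w$ and $\phi_0=k\omega t+A\sin\omega t+\psi$. Then $\dot\psi=\gamma(w-\sin\phi_0)$, and the period map is

$$
\psi\mapsto\psi+\gamma T\big[w-(-1)^kJ_k\sin\psi+O(\gamma/\omega)\big].
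$$

Locked states therefore have $\psi=\alpha+O(\gamma/\omega)$ with $w=(-1)^kJ_k\sin\alpha+O(\gamma/\omega)$. The Jacobi–Anger expansion gives, uniformly in $\ell$,

$$
\frac{a_\ell}{\gamma}=(-1)^{k+\ell}\big(P_\ell^+\cos\alpha+iP_\ell^-\sin\alpha\big)+O(\gamma/\omega).
$$

On the branch $a_0>0$, Results 2 and 3 give stability in the limit if

$$
\big[J_k^2-(P_\ell^+)^2\big]\cos^2\alpha>(P_\ell^-)^2\sin^2\alpha\quad\text{for all }\ell\ge1 . \tag{S8}
$$

They give instability if the reverse strict inequality holds for some $\ell$.

Solving Eq. (S8) for $|\sin\alpha|$ gives Eq. (8).

Some $P_\ell^-$ is nonzero, because $\sin(k\omega t+A\sin\omega t)\not\equiv0$. If $|P_\ell^+|>|J_k|$ for some $\ell$, then Eq. (S8) is strictly violated at every $\alpha$, including $\cos\alpha=0$. By compactness the margin is uniform, and the whole step is unstable.

### B. Range of amplitudes

*(a)* The Bessel recurrence gives $P_1^+=(k/A)J_k$. This exceeds $J_k>0$ for $0<A<k$.

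*(b)* For $k=0$ the first maximum is at $A=0$, and Eq. (8) is positive for all small $A$.

For $k\ge1$, let $A$ be the first positive zero of $J_k'$, and set $r_j=j/A$. The bound $A^2>k(k+2)$ [16, §15.3] gives $r_k<1$ and $r_k^k<3^{-1/2}$. Define

$$
\mathcal T_j=J_j^2-J_{j-1}J_{j+1}=(1-r_j^2)J_j^2+J_j'^2 .
$$

Lommel's integral gives $\mathcal T_j=2A^{-2}\int_0^AxJ_j(x)^2dx>0$. For $j\ge k$ we have $J_j>0$, so the ratios $J_{j+1}/J_j$ decrease from their first value $r_k$. Hence

$$
0<J_{k+\ell}\le r_k^\ell J_k .
$$

By the recurrence, $\mathcal T_j$ and $\mathcal T_{j+1}$ are the values of $J_j^2+J_{j+1}^2-2rJ_jJ_{j+1}$ at $r=r_j$ and $r=r_{j+1}$. Divided by $1-r$, this expression equals

$$
\tfrac12(J_j+J_{j+1})^2+\tfrac{1+r}{2(1-r)}(J_j-J_{j+1})^2 ,
$$

which is nondecreasing in $r<1$. For $0\le j\le k$ it follows that

$$
(1+r_j)J_j^2\le\frac{\mathcal T_j}{1-r_j}\le\frac{\mathcal T_k}{1-r_k}=(1+r_k)J_k^2 .
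$$

For $1\le\ell\le k$ we obtain

$$
\frac{2|P_\ell^+|}{J_k}\le\Big(1-\frac{\ell}{A+k}\Big)^{-1/2}+r_k^\ell .
$$

The right side is convex in $\ell$ and equals 2 at $\ell=0$. At $\ell=k$ it is below $\sqrt2+3^{-1/2}<2$. It is therefore below 2 throughout $1\le\ell\le k$.

For $\ell>k$, the bound $\sqrt2+3^{-1/2}$ applies directly, since $|J_j|\le\sqrt2J_k$ for all $j$. Thus $\max_\ell|P_\ell^+|<J_k$.

*(c)* Choose $\ell\equiv k\pmod 2$ with $|\ell-A|\le1$. Then $P_\ell^+=\frac12(J_{\ell-k}+J_{\ell+k})$, which is asymptotic to a positive constant times $A^{-1/3}$ [16, §8.2]. For large $A$ this exceeds $|J_k|=O(A^{-1/2})$. ∎

## VI. Pulsed drive

Averaging Eq. (1) over $y$ and $t$ on step $k$ gives $\Omega-k\omega=\gamma\langle\sin\phi\rangle$. No step is therefore wider than $2I_c$.

For the construction, choose a smooth function $\Theta(t)$ with $\Theta(t+T)=\Theta(t)+2\pi k$. Require $\Theta\in2\pi\mathbb Z$ except during one pulse of duration $\sigma$ in each period. Set $p=\Theta-k\omega t$, $\phi_0=\Theta+\psi$ and $\Omega=k\omega+\gamma w$, with $|w|\le\beta$. Then

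$$
\dot\psi=\gamma\,[\,w-\sin(\psi+\Theta)\,].
$$

Let $\alpha=\arcsin w$. Choose $d>0$ with $\arcsin\beta+2d<\pi/2$, and put $\nu=\gamma\cos(\arcsin\beta+2d)$.

During a pulse, $\psi$ changes by at most $2\gamma\sigma$. Between pulses, $|\psi-\alpha|$ decays at a rate of at least $\nu$, provided it does not exceed $2d$. Take $\sigma$ so small that

$$
2\gamma\sigma\le d,\qquad (d+2\gamma\sigma)\,e^{-\nu(T-\sigma)}\le d .
$$

The period map, started at the beginning of a pulse, then sends $[\alpha-d,\alpha+d]$ into itself. Its fixed point is a locked state with $|\psi-\alpha|\le2d$ at all times. This state satisfies

$$
\big\langle(a-\gamma\cos\alpha)^2\big\rangle\le4\gamma^2\,(d^2+\sigma/T).
$$

As $d$ and $\sigma$ tend to zero, $a_0\to\gamma\cos\alpha\ge\gamma\sqrt{1-\beta^2}$ and $\langle(a-a_0)^2\rangle\to0$, uniformly for $|w|\le\beta$. For small enough $d$ and $\sigma$, condition (6) therefore holds on the whole interval, and Result 2 gives stability at every width. ∎
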